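# The sharp competitive ratio of online matching in regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the optimal competitive ratio of randomized online matching in $d$-regular bipartite graphs is
$$1-\frac{1+o(1)}{\sqrt{8\pi d}}.$$
This closes the $\sqrt{\log d}$ gap left by Cohen and Wajc (SODA 2018) and determines the leading constant. The guarantee holds for each offline vertex separately, so it also covers vertex weights. More generally, we determine the optimal ratio for $(k,d)$-bounded graphs throughout the window $k=d+O(\sqrt d)$.

## 1. Introduction

In online bipartite matching, the offline vertices are known in advance. Online vertices arrive one at a time with their edges, and each must be matched on arrival or discarded. An oblivious adversary fixes the graph and the order. On general graphs the optimal competitive ratio is $1-1/e$ [KVV].

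For $k\ge d$, a graph is *$(k,d)$-bounded* if its offline degrees are at least $k$ and its online degrees are at most $d$. The algorithm knows $k$ and $d$. By Hall's theorem, such a graph has a matching covering all offline vertices. Every $d$-regular graph is $(d,d)$-bounded.

### Previous results

- Naor and Wajc [NW] showed that the optimal deterministic ratio is $1-(1-1/d)^k$.
- For $d$-regular graphs, Cohen and Wajc [CW] gave a randomized algorithm with ratio $1-2\sqrt{H_d/d}$, where $H_d\sim\log d$ is the harmonic number. They also showed that every algorithm loses $\Omega(1/\sqrt d)$. Their algorithm extends, with somewhat weaker guarantees, to vertex weights [CW] and to $(k,d)$-bounded graphs [W].
- Feng, Li, Wu and Zhou [FLWZ] obtained ratio at least $0.835$ for every $d\ge2$, and $0.897$ as $d\to\infty$. This improves on [CW] for small and moderate $d$.

To our knowledge, the best bounds on the optimal loss for large $d$ have remained $\Omega(1/\sqrt d)$ and $O(\sqrt{\log d/d})$.

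### New results

Let $Z$ be a standard normal variable and put
$$\psi(s)=\mathbb E\,(Z/2-s)^+,\qquad\text{so that }\psi(0)=1/\sqrt{8\pi}.$$

**Theorem 1.** Let $k\ge d\ge2$ and $s=(k-d)/\sqrt d$. There is a randomized online algorithm such that, on every instance with online degrees at most $d$, each offline vertex of degree at least $k$ is left unmatched with probability at most
$$\frac{\psi(s)}{\sqrt d}+O\big(d^{-11/20}\log^{3/2}d\big).$$
The implied constant is absolute.

**Corollary 2.** The optimal competitive ratio on $(k,d)$-bounded graphs, with or without offline vertex weights, is
$$1-\frac{\psi(s)}{\sqrt d}\pm O\big(d^{-11/20}\log^{3/2}d\big).$$
The same holds with $s=0$ for $d$-regular graphs.

The new contribution is Theorem 1. The hardness half of Corollary 2 is the two-phase construction of [CW], adapted to $k\ge d$ in Section 7. Our result is asymptotic, and we claim no improvement for small $d$.

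### Approach

We start from the idea behind the MinPredictedDegree algorithm, as analyzed by Aamand, Chen and Indyk [ACI] on random graphs. Degree information tells us which offline vertices are running out of chances, and these should be served first. Moreover, strict priority makes the dynamics triangular: a high-priority class evolves on its own, and the next class sees only the leftover arrivals.

We use this structure against an adversary. Most offline vertices form a priority class, in which a vertex with $r$ remaining neighbors is selected with probability $1/r$. This rate, and the marking device of Section 2, come from [CW]. A small random *buffer* of offline vertices receives the leftover arrivals.

The priority class is matched almost perfectly, so all fluctuations land on the buffer. The main task is to route the leftovers so that these fluctuations cancel. We do this with a linear system that keeps a covariance matrix below $(1/4+o(1))I$. The value $1/4$ is the largest variance of a Bernoulli variable, and it yields the sharp constant.

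## 2. Marking and coarse rounding

Let $w_{uv}\ge0$ be deterministic weights, revealed when $v$ arrives, with $\sum_v w_{uv}<1$ for each offline $u$. Initially all offline vertices are unmarked. Let $F_{uv}$ indicate that $u$ is unmarked just before $v$ arrives, and set
$$\rho_{uv}=1-\sum_{v'<v}w_{uv'},\qquad p_{uv}=F_{uv}\frac{w_{uv}}{\rho_{uv}},\qquad L_v=\sum_u p_{uv}.$$

The *marking process* treats $v$ as follows.

- If $L_v\le1$, it selects at most one vertex, choosing $u$ with probability $p_{uv}$. It marks the selected vertex and matches it to $v$.
- If $L_v>1$, which we call an *overflow*, it marks each $u$ independently with probability $p_{uv}$ and matches nothing.

**Lemma 3.**

(a) $\mathbb EF_{uv}=\rho_{uv}$, and $u$ is marked at $v$ with probability $w_{uv}$.

(b) For distinct $u_1,\dots,u_j$ and any $v_1,\dots,v_j$, we have $\mathbb E\prod_iF_{u_iv_i}\le\prod_i\rho_{u_iv_i}$.

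(c) If $t>0$ and $tw_{uv}/\rho_{uv}\le1$ for all $u$, then
$$\Pr(L_v>1)\le\exp\Big(-t+t\sum_uw_{uv}\big(1+tw_{uv}/\rho_{uv}\big)\Big).$$

*Proof.* In both cases, a set $S$ of unmarked vertices stays unmarked at $v$ with conditional probability at most $\prod_{u\in S}(1-w_{uv}/\rho_{uv})$. Equality holds for singletons. The same factors update the $\rho$'s. So each $F_{uv}/\rho_{uv}$ is a martingale, and a product of these over distinct vertices, each stopped at a fixed time, is a supermartingale. This proves (a) and (b).

For (c), expand $e^{tL_v}=\prod_u\big(1+F_{uv}(e^{tw_{uv}/\rho_{uv}}-1)\big)$ and apply (b). Then use $e^y-1\le y+y^2$ on $[0,1]$ and Markov's inequality. ∎

**Lemma 4.** Let $0<\varepsilon\le1/4$. Suppose deterministic values $z_{uv}\in[0,\varepsilon]$ with $\sum_uz_{uv}\le1$ are revealed online on the edges. There is an online algorithm that leaves each $u$ unmatched with probability at most
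$$\Big(1-\sum_vz_{uv}\Big)^++O\big(\sqrt\varepsilon\log^{3/2}(1/\varepsilon)\big).$$
It uses only edges with $z_{uv}>0$.

*Proof.* Let $b=\sqrt{\varepsilon\log(1/\varepsilon)}$, so $2\varepsilon\le b<1$. Run the marking process with
$$w_{uv}=\frac{(1-b)z_{uv}}{1+b/\rho_{uv}}\ \text{ if }\rho_{uv}\ge b,\qquad w_{uv}=0\ \text{ otherwise}.$$
Then $\rho$ never falls below $b/2$, so $\sum_vw_{uv}/\rho_{uv}\le\log(2/b)$.

Lemma 3(c) with $t=b/\varepsilon$ gives $\Pr(L_v>1)\le e^{-tb}=\varepsilon$. Hence $u$ is marked but unmatched with probability at most $\varepsilon\log(2/b)$.

The probability that $u$ is marked is $\sum_vw_{uv}$. If $\rho$ ever falls below $b$, this exceeds $1-b$. Otherwise it equals $(1-b)\sum_vz_{uv}-b\sum_vw_{uv}/\rho_{uv}$. The bound follows in both cases. ∎

We will apply Lemma 4 only to the buffer, which is small enough to make its logarithmic loss harmless.

## 3. The algorithm

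We may assume that $d$ is large. We may also assume $k\le d+\sqrt d\log d$. For larger $k$, use $\lfloor d+\sqrt d\log d\rfloor$ in its place, where $\psi$ is already $O(1/d)$.

Set
$$\delta=d^{-1/20},\qquad\beta=\delta^2,\qquad r_0=\lceil\delta\sqrt d\rceil,\qquad\gamma_0=(kr_0)^{-1/2},\qquad\gamma=\gamma_0/\delta.$$
All comparisons of parameters below follow from
$$k\asymp d=\delta^{-20},\qquad r_0\asymp\delta^{-9},\qquad\gamma_0\asymp\delta^{29/2},\qquad\gamma\asymp\delta^{27/2}.$$
In particular, $\gamma/\sqrt{\delta d}\asymp\delta^3/d$.

### 3.1 Preprocessing

Keep only the first $k-r_0$ edges of each offline vertex. Pad each online vertex to degree exactly $d$ with fresh dummy offline neighbors. Matches to dummies are discarded. This is deterministic and online, and we work with the resulting graph from now on.

The *residual degree* $r$ of an offline vertex is $k$ minus the number of its edges already processed. When a neighbor arrives, $r_0<r\le k$.

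### 3.2 The priority class

Put each offline vertex, including each dummy, in the buffer $B$ independently with probability $\beta$. Run the marking process with weight $1/k$ on every edge $uv$ with $u\notin B$, and weight zero elsewhere. On the edges of weight $1/k$ we have $p_{uv}=F_{uv}/r$.

From now on $F$, $p$ and $L$ refer to this process. For each edge $uv$, define the *noise*
$$\eta_{uv}=\mathbf 1[u\text{ is marked at }v]-p_{uv},\qquad\text{and let}\quad\zeta_v=\sum_{u\in N(v)}\eta_{uv}.$$

Each offline vertex has a variable $f_u$, initially zero. When a neighbor $v$ arrives, it becomes
$$f_u'=(1-1/r_u)f_u-\eta_{uv},\tag{1}$$
where $r_u$ is the residual degree before the arrival. By induction, $f_u=F_{uv}-r_u/k$ for $u\notin B$, and $f_u=0$ for $u\in B$. Therefore
$$L_v=\frac{|N(v)\setminus B|}{k}+\sum_{u\in N(v)}\frac{f_u}{r_u}.\tag{2}$$

### 3.3 A linear system

Each offline vertex has two *cells*, holding real numbers $X_u$ and $Y_u$ that are initially zero. At residual degree $r$, the cells have *capacities*
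$$\sigma(r)=\frac rk\Big(1-\frac rk\Big)+\frac{r_0}k,\qquad\tau(r)=\Big(\frac rk-\frac12\Big)^2+\frac{r_0}k,$$
respectively. The capacities will serve as variance bounds. Their sum is the constant $\mu=1/4+2r_0/k$.

When $v$ arrives, we update the $2d$ cells of $N(v)$ in two steps. Sums in this description range over $N(v)$ or its cells. Write $\sigma_u,\tau_u$ for the capacities before the arrival, and put $S_\sigma=\sum\sigma_u$ and $S_\tau=\sum\tau_u$. Thus $S_\sigma+S_\tau=d\mu$. Let
$$m=\frac{\sum(X_u+Y_u)}{d\mu}.$$

**Step 1.** Set
$$\omega=\begin{cases}m&\text{if }S_\sigma\ge\delta d,\\ \sum Y_u/S_\tau&\text{otherwise,}\end{cases}\qquad J=\frac{\gamma}{S_\sigma}\sum(Y_u-\tau_u\omega).$$
Note that $J=0$ in the second case. Replace the contents by
$$\hat X_u=X_u+\sigma_uJ,\qquad\hat Y_u=Y_u-\gamma(Y_u-\tau_u\omega).$$

**Step 2.** For a cell $i$, let $\hat e_i$ be its content after Step 1. Let $c_i$ and $c_i'$ be its capacities before and after the residual degree drops by one. Put $(\ell_i,\eta_i)=(1/r_u,\eta_{uv})$ for the cell $X_u$, and $(\ell_i,\eta_i)=(\gamma_0,0)$ for the cell $Y_u$. The new contents are
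$$e_i'=(1-\ell_i)(\hat e_i-c_im)-\eta_i+c_i'\Big(m+\Lambda+\frac{\zeta_v}{d\mu}\Big),\qquad\Lambda=\frac{\sum_j\ell_j(\hat e_j-c_jm)}{d\mu}.\tag{3}$$

Both steps preserve the total content $d\mu m$.

Define
$$A_u=X_u-f_u,\qquad\kappa=(1-\gamma_0)(1-\gamma),\qquad\pi_i=\big(c_i'-(1-\ell_i)c_i\big)m+c_i'\Lambda.$$
The two steps and (1) give
$$A_u'=(1-1/r_u)(A_u+\sigma_uJ)+\pi_{X_u}+\sigma_u'\zeta_v/(d\mu),\tag{4}$$
$$Y_u'=\kappa Y_u+(1-\gamma_0)\gamma\tau_u\omega+\pi_{Y_u}+\tau_u'\zeta_v/(d\mu).\tag{5}$$

One can think of $A_u+Y_u$ as the share of the shortage of online vertices assigned to $u$. Define the *flow*
$$\varphi_{uv}=(A_u'+Y_u')-(A_u+Y_u)-\zeta_v/d.\tag{6}$$
Since $\sigma_u'+\tau_u'=\mu$, the terms in $\zeta_v$ cancel. So $\varphi_{uv}$ depends only on the noise of earlier arrivals. Conservation of the total content and (1) give
$$\sum_{u\in N(v)}\varphi_{uv}=\sum_{u\in N(v)}f_u/r_u.\tag{7}$$

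### 3.4 The buffer

For $u\in N(v)$, let
$$y_{uv}=\frac1d-\frac1k-\varphi_{uv},\qquad x_{uv}=\frac1k+\frac{y_{uv}}\beta,\qquad Q_v=\sum_{u\in B\cap N(v)}x_{uv}.$$
Call $v$ *good* if all of the following hold:

- $L_v\le1$;
- $|B\cap N(v)|\ge\beta d/2$;
- $|y_{uv}|\le\beta/(2k)$ for all $u\in N(v)$.

If $v$ is good and the priority process selects no vertex, put $z_{uv}=x_{uv}/Q_v$ for $u\in B\cap N(v)$. In all other cases put $z_{uv}=0$.

For good $v$ we have $x_{uv}\in[1/(2k),3/(2k)]$, and hence
$$0<x_{uv}/Q_v\le\varepsilon:=6/(\beta d).$$

Match the buffer by feeding $z$ to the algorithm of Lemma 4, with independent randomness. The priority process and $z$ do not depend on this randomness, so Lemma 4 applies conditionally on them. This completes the algorithm.

## 4. Deterministic estimates

In this section the $\eta_{uv}$ are arbitrary real inputs, one per edge. Every cell content and flow is a linear form $M=\sum\alpha_{uv}\eta_{uv}$. Its coefficients depend only on the graph and the arrival order. In particular, **they do not depend on $B$**.

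Define three norms on linear forms:
$$\|M\|^2=\frac1k\sum\alpha_{uv}^2,\qquad|M|_\infty=\max|\alpha_{uv}|,\qquad[\![M]\!]=\|M\|+\delta^{-3}|M|_\infty.$$

**Lemma 5.** At every update,
$$(1-1/r)^2\sigma+1/k\le\sigma',\qquad(1-\gamma_0)^2\tau\le\tau'.\tag{8}$$
Moreover, every updated cell satisfies
$$\ell_i\le1/r_0,\qquad c_i\ell_i\le2\gamma_0,\qquad c_i\ell_i^2\le2\gamma_0^2,\qquad|c_i'-(1-\ell_i)c_i|\le3\gamma_0\sqrt{c_i'}.\tag{9}$$

*Proof.* Put $\lambda=1-1/r$, $\rho=r/k$ and $\rho'=\lambda\rho$. Then
$$\lambda^2\rho(1-\rho)+1/k=\rho'(1-\rho')+1/(kr).$$
Since $(1-\lambda^2)r_0/k\ge1/(kr)$, the first inequality of (8) follows. For the second, the AM–GM inequality gives $\tau-\tau'\le2|\rho-1/2|/k\le\gamma_0\tau$.

The bounds (9) follow from $\sigma(r)\le2r/k$, $|c_i'-c_i|\le1/k$ and $r_0/k\le c_i,c_i'\le1$. For the last bound, note that $1/k\le\gamma_0\sqrt{c_i'}$. Its left side is at most $3/k$ for an $X$-cell and at most $2/k+\gamma_0c_i'$ for a $Y$-cell. ∎

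The *energy* of a vector $e$ of cell contents is $\mathcal E(e)=\sum_ie_i^2/c_i$, computed with the current capacities.

**Lemma 6.** For arbitrary cell contents, Step 1 does not increase the energy, and Step 2 increases it by at most $k\sum_u\eta_{uv}^2$.

*Proof.* For any set of cells, with $t=\sum e_i/\sum c_i$, we have
$$\sum e_i^2/c_i=t^2\sum c_i+\sum(e_i-c_it)^2/c_i.\tag{10}$$

Consider Step 1, and put $\tilde Y_u=Y_u-\tau_u\omega$. If $S_\sigma\ge\delta d$, two applications of (10) express the energy on $N(v)$ as
$$d\mu m^2+\sum\frac{\tilde Y_u^2}{\tau_u}+\frac{(\sum\tilde Y_u)^2}{S_\sigma}+\sum\frac{\big(X_u-\sigma_u\sum_{u'}X_{u'}/S_\sigma\big)^2}{\sigma_u}.$$
The step fixes the first and last terms and multiplies the other two by $(1-\gamma)^2$.

If $S_\sigma<\delta d$, the energy is $\sum X_u^2/\sigma_u+S_\tau\omega^2+\sum\tilde Y_u^2/\tau_u$. Only the last term changes, by the factor $(1-\gamma)^2$.

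For Step 2, put $\xi_i=(1-\ell_i)(\hat e_i-c_im)-\eta_i$. Then (3) reads
$$e_i'-c_i'm=\xi_i-c_i'\sum_j\xi_j/(d\mu).$$
By two applications of (10), the new energy on $N(v)$ is at most $d\mu m^2+\sum\xi_i^2/c_i'$. By (8) and Cauchy–Schwarz,
$$\xi_i^2/c_i'\le(\hat e_i-c_im)^2/c_i+k\eta_i^2.$$
Sum over $i$ and apply (10) once more. ∎

**Lemma 7.** Let $e$ be the cell contents at any moment, possibly between the two steps. For deterministic $g_i$, the form $M=\sum g_ie_i$ satisfies
$$\|M\|^2\le\sum c_ig_i^2,\qquad[\![M]\!]=O\Big(\sqrt{\textstyle\sum c_ig_i^2}+\delta^{-3}\max|g_i|\Big).$$

*Proof.* By Lemma 6 and Cauchy–Schwarz, $M^2\le(\sum c_ig_i^2)\,k\sum\eta_{uv}^2$ for every input $\eta$. Taking $\eta$ to be the coefficient vector of $M$ proves the first bound.

To bound a single coefficient, set one input $\eta_{uv_0}$ to $1$ and all others to $0$. Then $|f_u|\le1$ always. Write $e=f_u\mathbf 1_{X_u}+a$, where $\mathbf 1_{X_u}$ is the unit vector of the cell $X_u$. We claim that $\sqrt{\mathcal E(a)}=O(\delta^3)$ at all times.

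Before $v_0$ we have $a=0$. Just after $v_0$ we have $a_i=c_i'/(d\mu)$ on the cells of $N(v_0)$, so $\mathcal E(a)=1/(d\mu)$.

Each later step is a linear map that does not increase energy. At arrivals not adjacent to $u$, the vector $a$ just undergoes this map. At arrivals adjacent to $u$, it also receives $f_u$ times the following vectors.

- **Step 1:** the change that this step makes to $\mathbf 1_{X_u}$. This is zero if $S_\sigma<\delta d$. Otherwise $\omega=1/(d\mu)$ and $|J|\le\gamma/S_\sigma$, so its energy is at most $\gamma^2/(d\mu)+\gamma^2/S_\sigma=O(\gamma^2/(\delta d))$.
- **Step 2:** the vector $\pi$ computed from $\hat e=\mathbf 1_{X_u}$. Here $m=1/(d\mu)$, and $|\Lambda|=O((1/r_u+\gamma_0)/d)$ by (9). By (9) again, $\sqrt{\mathcal E(\pi)}=O((1/r_u+\gamma_0)/\sqrt d)$.

There are at most $k$ such arrivals, with distinct values of $r_u$. By the triangle inequality,
$$\sqrt{\mathcal E(a)}=O\Big(\frac{k\gamma}{\sqrt{\delta d}}+\frac{\log k+k\gamma_0}{\sqrt d}\Big)=O(\delta^3).$$
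Hence $|M|_\infty\le\max|g_i|+O(\delta^3)\sqrt{\sum c_ig_i^2}$, which gives the second bound. ∎

**Lemma 8.** Between arrivals, every offline vertex $u$ of current residual degree $r$ satisfies
$$\|Y_u\|\le\frac{1/2+O(\delta)}{\sqrt d},\qquad[\![Y_u]\!]=O\Big(\frac1{\sqrt d}\Big),\qquad[\![A_u]\!]=O\Big(\frac{r\delta^3\log d}d\Big).$$
Every flow satisfies $[\![\varphi_{uv}]\!]=O(\delta^3\log d/d)$.

*Proof.* We first apply Lemma 7 to the quantities computed at one arrival.

Each of $m$ and $\omega$ is the total content of a set of cells divided by their total capacity. That capacity is at least $d(\mu-\delta)$. Therefore
$$\|\omega\|\le\big(d(\mu-\delta)\big)^{-1/2},\qquad[\![m]\!],[\![\omega]\!]=O(d^{-1/2}).$$

If $S_\sigma\ge\delta d$, the form $\sum(Y_u-\tau_u\omega)$ has weight $S_\sigma/(d\mu)$ on the $Y$-cells and $-S_\tau/(d\mu)$ on the $X$-cells. For these weights $\sum c_ig_i^2\le S_\sigma$ and $|g_i|\le1$. Otherwise $J=0$. In both cases
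$$[\![J]\!]=O(\gamma/\sqrt{\delta d})=O(\delta^3/d).$$

The form $\Lambda$ has weights $(\ell_i-\bar\ell)/(d\mu)$, where $\bar\ell$ is the capacity-weighted mean of the $\ell_i$. We have $\sum c_i(\ell_i-\bar\ell)^2\le\sum c_i\ell_i^2$, so (9) gives
$$[\![\Lambda]\!],\ [\![\pi_i]\!]=O(\gamma_0/\sqrt d).$$

Finally, the forms $\zeta_v$ have disjoint supports. For any numbers $t_v$,
$$\Big[\!\!\Big[\sum t_v\zeta_v\Big]\!\!\Big]\le\sqrt{\textstyle\sum t_v^2}+\delta^{-3}\max|t_v|.\tag{11}$$

*Bounds on $Y_u$.* Unroll (5), using $\kappa\le1-\gamma$.

- The forms $\omega$ appear with nonnegative weights of total at most $\mu$.
- The $\pi$-terms contribute $O(\gamma_0/(\gamma\sqrt d))=O(\delta/\sqrt d)$ in $[\![\cdot]\!]$.
- By (11), the $\zeta$-terms contribute $O((\gamma^{-1/2}+\delta^{-3})/d)=O(\delta/\sqrt d)$ in $[\![\cdot]\!]$.

Since $\mu/\sqrt{\mu-\delta}=1/2+O(\delta)$, both bounds follow.

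*Bound on $A_u$.* Unroll (4). A term added when the residual degree drops to $j\ge r$ is multiplied by $r/j$ by the time the residual degree is $r$. These multipliers have sum $O(r\log d)$, and their squares have sum at most $2r$. Hence
$$[\![A_u]\!]=O\Big(r\log d\cdot\frac{\delta^3}d+\frac{\sqrt r+\delta^{-3}}d\Big).$$
The first term dominates because $r\ge r_0$.

*Bound on the flow.* By (4)–(6),
$$\varphi_{uv}=-\frac{A_u}r+\Big(1-\frac1r\Big)\sigma_uJ-(1-\kappa)Y_u+(1-\gamma_0)\gamma\tau_u\omega+\pi_{X_u}+\pi_{Y_u}.$$
Since $1-\kappa\le2\gamma$, each term has norm $O(\delta^3\log d/d)$. ∎

## 5. Probabilistic estimates

We now return to the actual noise. Fix an offline vertex $u^*$. Write $\Pr^*$ and $\mathbb E^*$ for probability and expectation conditioned on $u^*\in B$. The *past* at $v$ consists of $B$ and the priority process before $v$.

**Lemma 9.** Under both $\Pr$ and $\Pr^*$, each $v$ satisfies $|B\cap N(v)|\ge\beta d/2$ and $L_v\le1$, except with probability $\exp(-\Omega(d^{1/4}))$.

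*Proof.* By the Chernoff bound, the first condition fails with probability at most $e^{-\beta d/8}$. For any $B$ satisfying it, the weights at $v$ sum to at most $1-\beta/2$. Lemma 3(c) with $t=\beta r_0/4$ then bounds the overflow probability by $e^{-\beta^2r_0/16}$, and $\beta^2r_0\ge d^{1/4}$. ∎

We use the Burkholder–Rosenthal inequality [HH, Theorem 2.12]. For martingale differences $D_v$ whose conditional variances sum to $V$, and for $q\ge2$,
$$\mathbb E\Big|\sum D_v\Big|^q\le C_q\Big(\mathbb EV^{q/2}+\sum\mathbb E|D_v|^q\Big).$$

**Lemma 10.** Let $M=\sum\alpha_{uv}\eta_{uv}$ have deterministic coefficients.

(a) $\mathbb E[M\mid B]=0$ and $\mathbb E[M^2\mid B]\le\|M\|^2$.

(b) For every fixed even $q\ge2$, $\mathbb E^*M^q=O_q([\![M]\!]^q)$.

(c) If $\nu>0$, $\|M\|\le\nu$ and $[\![M]\!]=O(\nu)$, then for all real $t$,
$$\mathbb E^*(M-t)^+\le\mathbb E(\nu Z-t)^++O(\delta\nu).$$

*Proof.* Let $b=|M|_\infty$ and $D_v=\sum_u\alpha_{uv}\eta_{uv}$. The $D_v$ are martingale differences. With or without overflow, the conditional variance $V_v$ of $D_v$ is at most $\sum_u\alpha_{uv}^2p_{uv}$. Thus
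$$V:=\sum_vV_v\le G:=\sum_uG_u,\qquad\text{where }G_u=\sum_v\alpha_{uv}^2p_{uv}.$$
Since $\mathbb E[p_{uv}\mid B]\le1/k$, we have $\mathbb E[G\mid B]\le\|M\|^2$. This proves (a).

Each $G_u$ lies in $[0,h]$, where $h=b^2(1+\log k)$. The indicators $F_{uv}$ of one vertex are nested, so every positive power of $G_u$ is a nonnegative combination of them. By Lemma 3(b), given $B$, the moments of $G$ are therefore at most what they would be if the $G_u$ were independent.

For independent summands in $[0,h]$, we have $\operatorname{Var}G\le h\,\mathbb EG$ and $\mathbb EG^j\le\mathbb EG\cdot\mathbb E(h+G)^{j-1}$. Induction on $j$ gives
$$\operatorname{Var}(G\mid B)\le h\|M\|^2,\qquad\mathbb E[G^j\mid B]\le(\|M\|^2+jh)^j.\tag{12}$$

Without overflow, $|D_v|\le2b$. In all cases, $|D_v|^q\le(db)^{q-2}\,d\sum_u\alpha_{uv}^2$. So (a) and Lemma 9 give, for every fixed $q\ge2$,
$$\sum_v\mathbb E^*|D_v|^q=O_q(b^{q-2}\|M\|^2).\tag{13}$$
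Now (b) follows from (12), (13) and the Burkholder–Rosenthal inequality.

For (c) we use Lindeberg's replacement method. Here $b=O(\delta^3\nu)$. Let
$$D_v^\circ=D_v\,\mathbf 1\Big[\sum_{v'\le v}V_{v'}\le\nu^2\Big],\qquad M^\circ=\sum D_v^\circ.$$
The indicator is determined by the past. The conditional variances $V_v^\circ$ of the $D_v^\circ$ sum to at most $\nu^2$. By (12) and (13),
$$\mathbb E^*(M-M^\circ)^2\le\mathbb E^*(V-\nu^2)^++\mathbb E^*\max_vV_v\le\nu\sqrt h+\Big(\sum_v\mathbb E^*D_v^4\Big)^{1/2}=O(\delta^2\nu^2).$$
It therefore suffices to prove the bound for $M^\circ$.

Put $H(x,y)=\mathbb E(x+\sqrt yZ-t)^+$. Then
$$H(x,y)\ge(x-t)^+,\qquad|\partial_x^3H(x,y)|\le1/y,\qquad H(x,y+y')=\mathbb EH(x+\sqrt{y'}Z,y).$$
Start at $(x,y)=(0,\nu^2+\delta^2\nu^2)$, and at arrival $v$ move to $(x+D_v^\circ,\ y-V_v^\circ)$. Throughout, $y\ge\delta^2\nu^2$.

Given the past, $D_v^\circ$ and $\sqrt{V_v^\circ}Z$ have the same first two moments. Also, $(V_v^\circ)^{3/2}$ is at most the conditional mean of $|D_v^\circ|^3$. By Taylor's theorem, the move changes $\mathbb E^*H$ by $O(\mathbb E^*|D_v|^3/(\delta\nu)^2)$.

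By (13), the total change is $O(b/\delta^2)=O(\delta\nu)$. Hence
$$\mathbb E^*(M^\circ-t)^+\le H(0,\nu^2+\delta^2\nu^2)+O(\delta\nu)\le\mathbb E(\nu Z-t)^++O(\delta\nu).\qquad∎$$

## 6. Proof of Theorem 1

Let $u^*$ have degree at least $k$ in the input. It has exactly $k-r_0$ edges after preprocessing. Sums over $v$ below range over these neighbors. Abbreviate $x_v=x_{u^*v}$ and $z_v=z_{u^*v}$.

If $u^*\notin B$, it is unmatched only if it is never marked or some neighbor overflows. By Lemmas 3(a) and 9, this contributes at most $r_0/k+ke^{-\Omega(d^{1/4})}=O(\delta/\sqrt d)$.

If $u^*\in B$, apply Lemma 4 conditionally on $z$. Since $\beta\sqrt\varepsilon=O(\delta/\sqrt d)$, we obtain
$$\Pr(u^*\text{ unmatched})\le\beta\,\mathbb E^*\Big(1-\sum_vz_v\Big)^++O\Big(\frac{\delta\log^{3/2}d}{\sqrt d}\Big).\tag{14}$$
We will show that $\sum z_v$ is close to $\sum x_v$, and then evaluate the latter sum.

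**Arrivals are good with high probability.** We have $0\le1/d-1/k\le d^{-3/2}\log d$. By Lemmas 8 and 10(b), each $y_{uv}$ has $L^{400}$ norm $O(\delta^3\log d/d)$ under $\Pr^*$. Markov's inequality gives
$$\Pr{}^*\big(|y_{uv}|>\beta/(2k)\big)=O\big((\delta\log d)^{400}\big)=O(d^{-19}).$$
A union bound over $N(v)$ and Lemma 9 give
$$\Pr{}^*(v\text{ is not good})=O(d^{-10}).\tag{15}$$
The same moment bound shows that $\mathbb E^*x_v^2=O(d^{-2})$.

**The buffer's demand is close to the leftover supply.** Let $R_v=Q_v-(1-L_v)$. By (2) and (7),
$$R_v=\sum_{u\in N(v)}\chi_uy_{uv},\qquad\text{where }\chi_u=\frac{\mathbf 1[u\in B]}\beta-1.$$
Lemma 10(a), applied for each fixed $B$, gives
$$\mathbb E[R_v^2\mid B]\le\Big(\frac1d-\frac1k\Big)^2\Big(\sum_u\chi_u\Big)^2+\Big\|\sum_u\chi_u\varphi_{uv}\Big\|^2.$$

Under $\Pr^*$ the $\chi_u$ are independent. For $u\ne u^*$ they have mean zero and variance at most $1/\beta$, while $|\chi_{u^*}|\le1/\beta$. The coefficients of $\varphi_{uv}$ do not depend on $B$, so all cross terms vanish in expectation. By Lemma 8,
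$$\mathbb E^*R_v^2=O\Big(\Big(\frac d\beta+\frac1{\beta^2}\Big)\frac{\delta^6\log^2d}{d^2}\Big)=O\Big(\frac{\delta^4\log^2d}d\Big).\tag{16}$$

**Replacing $z$ by $x$.** The quantities $x_v$, $Q_v$, $L_v$ and the goodness of $v$ are determined by the past. So the conditional mean of $z_v$ given the past is zero if $v$ is not good, and otherwise equals
$$(1-L_v)\frac{x_v}{Q_v}=x_v-\frac{x_v}{Q_v}R_v.$$
Call this conditional mean $\bar z_v$. By (15), (16) and Cauchy–Schwarz,
$$\mathbb E^*|\bar z_v-x_v|\le O(d^{-6})+\varepsilon\,\mathbb E^*|R_v|=O(d^{-3/2}\log d).$$
In particular, $\sum_v\mathbb E^*z_v=O(1)$.

The $z_v-\bar z_v$ are martingale differences and $0\le z_v\le\varepsilon$. Hence
$$\mathbb E^*\Big(\sum_v(z_v-\bar z_v)\Big)^2\le\varepsilon\sum_v\mathbb E^*z_v=O(\varepsilon).$$
Combining the last two displays,
$$\beta\,\mathbb E^*\Big|\sum_vz_v-\sum_vx_v\Big|=O\Big(\beta\sqrt\varepsilon+\frac{\beta\log d}{\sqrt d}\Big)=O\Big(\frac\delta{\sqrt d}\Big).\tag{17}$$

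**Telescoping the flows.** Let $A$ and $Y$ be the final values of $A_{u^*}$ and $Y_{u^*}$. By (6), $\sum_v\varphi_{u^*v}=A+Y-\frac1d\sum_v\zeta_v$. Also $k(1/d-1/k)=s/\sqrt d$. Therefore
$$\beta\Big(1-\sum_vx_v\Big)=Y-\frac s{\sqrt d}+\Big[\frac{r_0}k\Big(\beta+\frac s{\sqrt d}\Big)+A-\frac1d\sum_v\zeta_v\Big].\tag{18}$$

We claim that each of the three terms in brackets has $L^1$ norm $O(\delta/\sqrt d)$. For the first, this follows from $r_0/k=O(\delta/\sqrt d)$. For $A$, it follows from Lemma 8 with $r=r_0$ and Lemma 10(a).

For the third, the conditional variance of $\zeta_v$ is $L_v(1-L_v)\le1-L_v$ without overflow, and it is at most $d$ in any case. Moreover,
$$\mathbb E^*L_v\ge(d-1)(1-\beta)/k=1-O(\beta).$$
With Lemma 9, this gives $\mathbb E^*\zeta_v^2=O(\beta)$. The $\zeta_v$ are martingale differences, so $\frac1d\sum_v\zeta_v$ has $L^2$ norm $O(\sqrt{\beta/d})=O(\delta/\sqrt d)$. This proves the claim.

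**Conclusion.** By (14), (17) and (18),
$$\Pr(u^*\text{ unmatched})\le\mathbb E^*\Big(Y-\frac s{\sqrt d}\Big)^++O\Big(\frac{\delta\log^{3/2}d}{\sqrt d}\Big).$$
By Lemma 8, Lemma 10(c) applies to $Y$ with $\nu=(1/2+C\delta)/\sqrt d$ for an absolute constant $C$. It bounds the expectation by $(\psi(s)+O(\delta))/\sqrt d$. Since $\delta/\sqrt d=d^{-11/20}$, Theorem 1 follows. ∎

## 7. Proof of Corollary 2

Theorem 1 and linearity of expectation give the algorithmic bound for any nonnegative offline weights.

For hardness we follow [CW]. Take $n$ offline vertices, where $d$ divides $n$, and let $j=\lfloor d/2\rfloor$.

1. Partition the offline vertices into blocks of size $d$. For each block, $j$ online vertices arrive, adjacent to exactly that block.
2. Choose a fresh uniformly random partition into blocks of size $d$. For each new block, $k-j$ online vertices arrive, adjacent to exactly that block.

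All offline degrees equal $k$ and all online degrees equal $d$, so the optimum is $n$. For $k=d$ the graph is $d$-regular.

After the first phase, any algorithm leaves at least $n(1-j/d)$ offline vertices unmatched. Fix a set of exactly that many. It is independent of the second partition. If a new block contains $W$ of these vertices, then at least $(W-k+j)^+$ vertices of that block stay unmatched.

As $n\to\infty$, $W$ converges in distribution to $W_0\sim\mathrm{Bin}(d,1-j/d)$. This variable has mean $d-j$ and standard deviation $\sqrt d/2+O(1)$. By the $L^1$ Berry–Esseen theorem [E], replacing $W_0$ by a normal variable with the same mean and variance changes the expectation of any 1-Lipschitz function by $O(1)$.

So, as $n\to\infty$, the expected unmatched fraction is at least
$$\frac1d\,\mathbb E\big(W_0-\mathbb EW_0-(k-d)\big)^+=\frac{\psi(s)}{\sqrt d}\pm O\Big(\frac1d\Big).$$
For every algorithm, some instance in the support is at least as bad as the average. ∎

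## References

[ACI] A. Aamand, J. Y. Chen, P. Indyk. (Optimal) online bipartite matching with degree information. NeurIPS 2022. arXiv:2110.11439.

[CW] I. R. Cohen, D. Wajc. Randomized online matching in regular graphs. SODA 2018.

[E] C.-G. Esseen. On mean central limit theorems. Kungl. Tekniska Högskolans Handlingar 121, 1958.

[FLWZ] Y. Feng, H. Li, X. Wu, S. Zhou. Degree-bounded online bipartite matching: OCS vs. Ranking. arXiv:2510.00965, 2025.

[HH] P. Hall, C. C. Heyde. *Martingale Limit Theory and Its Application.* Academic Press, 1980.

[KVV] R. M. Karp, U. V. Vazirani, V. V. Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.

[NW] J. Naor, D. Wajc. Near-optimum online ad allocation for targeted advertising. ACM Transactions on Economics and Computation, 2018. arXiv:1409.8670.

[W] D. Wajc. *Matching Theory Under Uncertainty.* PhD thesis, Carnegie Mellon University, CMU-CS-20-125.
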